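\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\bW}{\mathsf W}
\newcommand{\bR}{\mathsf R}
\newcommand{\bK}{\mathsf K}

\title{Majorization and the impossibility of a Schur--Horn theorem\\ for compact operators, the normal case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

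\begin{abstract}
An exact Schur--Horn theorem decides, by explicit conditions on a sequence, whether it is the diagonal of a given operator in some orthonormal basis. Kaftal--Weiss, Loreaux--Weiss and Bownik--Jasper have proved such theorems for compact self-adjoint operators. We show that they have no counterpart for compact normal operators.

We construct a trace class normal operator, with positive real and imaginary parts and infinite dimensional kernel, whose diagonals form a complete analytic set. This set is therefore not Borel. No countable combination of majorization inequalities, limit, trace and integrality conditions, and finite dimensional diagonal problems can describe it. The spectrum can be placed in an arbitrarily thin sector, whereas for spectrum in a ray the diagonals are given by the $\infty$-majorization theorem of Loreaux and Weiss.

Outside the trace class we obtain the same conclusion for every prescribed dimension of the kernel, and also when the kernel is disregarded. The proof turns the redistribution of eigenvalues among diagonal entries into a chain of integer inequalities, which can follow the branches of an arbitrary tree.
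\end{abstract}

\section{Introduction}

For a Hermitian matrix, finitely many linear inequalities decide which diagonals can be reached by a change of orthonormal basis. Given $d,\lambda\in\mathbb R^n$ with decreasing rearrangements $d^*,\lambda^*$, write $d\prec\lambda$ when
\[
\sum_{i=1}^m d_i^*\le\sum_{i=1}^m\lambda_i^*\quad(1\le m\le n),\qquad \sum_{i=1}^n d_i=\sum_{i=1}^n\lambda_i .
\]
Fix an orthonormal basis $(e_i)$ of a separable complex Hilbert space $H$. Let $E(X)=(\langle Xe_i,e_i\rangle)_i$ be the diagonal of $X\in B(H)$, and let $\U(X)$ be its unitary orbit. Thus $E(\U(X))$ is the set of diagonals of $X$ in all orthonormal bases.

\begin{theorem}[Schur \cite{Sch}, Horn \cite{Horn}]
If $A$ is a Hermitian $n\times n$ matrix with eigenvalue list $\lambda$, then $E(\U(A))=\{d\in\mathbb R^n: d\prec\lambda\}$.
\end{theorem}

Infinite dimensional versions go back to Gohberg and Markus \cite{GM}, Neumann \cite{Neu}, Kadison \cite{Kad}, and Arveson and Kadison \cite{AK}; see the survey \cite{LWs}. The general problem is to characterize $E(\U(T))$ itself, without passing to a closure. For compact operators it is stated as \cite[Problem 1.1]{BJ1}.

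The first class beyond the self-adjoint operators is that of the normal ones. It is already difficult for matrices: convexity fails \cite{Horn}, and the $3\times3$ case needs a separate geometric solution \cite{Wil}. Still, the diagonals of a matrix form a compact semialgebraic set, so some description by inequalities always exists. One could therefore hope for a theorem which takes the matrix problem as known and adds conditions at infinity, as the self-adjoint theorems do. We prove that there is no such theorem.

\paragraph{Notation and terminology.}
From now on $H$ is infinite dimensional. For a compact normal operator $T$, let $P_\lambda$ be the projection onto $\ker(T-\lambda)$ and let $\mu_T=\sum_\lambda(\Tr P_\lambda)\delta_\lambda$ be the multiplicity measure. The \emph{partial isometry orbit} $\V(T)$ consists of the compact normal operators with the same nonzero eigenvalues and multiplicities as $T$, whatever their kernels.

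\begin{definition}[\cite{LW}]
For nonnegative null sequences $\xi,\eta$, let $\xi_i^*$ denote the $i$th largest term of $\xi$. Write $\xi\prec\eta$ if $\sum_{i\le n}\xi_i^*\le\sum_{i\le n}\eta_i^*$ for all $n$ and $\sum\xi_i=\sum\eta_i\le\infty$. Write $\xi\prec_\infty\eta$ if in addition, for each $p\in\mathbb N$, one has $\sum_{i\le n+p}\xi_i^*\le\sum_{i\le n}\eta_i^*$ for all large $n$.
\end{definition}

A subset $A$ of a Polish space is \emph{analytic} if it is a continuous image of a Polish space. It is \emph{complete analytic} if, moreover, every analytic subset of a zero dimensional Polish space is the preimage of $A$ under a continuous map. A complete analytic set is not Borel, since the Baire space has analytic subsets that are not Borel \cite[Theorem 14.2]{Kec}.

A \emph{tree} is a set of finite sequences of nonnegative integers which contains the empty sequence and is closed under initial segments. Identifying a tree with its indicator function makes the set $\mathcal T$ of trees a compact metrizable space. A tree is \emph{ill-founded} if it has an infinite branch.

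\begin{theorem}[{\cite[Theorem 27.1]{Kec}}]\label{thm:IF}
The ill-founded trees form a complete analytic subset of $\mathcal T$.
\end{theorem}

\paragraph{Earlier results.}
Our point of departure is the following theorem. Parts (i) and (ii) are due to Kaftal and Weiss, and part (iii) to Loreaux and Weiss.

\begin{theorem}[{\cite[Propositions 6.4, 6.6]{KW}, \cite[Corollary 3.5]{LW}}]\label{thm:known}
Let $A$ be a positive compact operator with singular value sequence $s(A)$, and let $d$ be a nonnegative null sequence.
\begin{enumerate}
\item[(i)] $d\in E(\V(A))$ if and only if $d\prec s(A)$.
\item[(ii)] If $A$ is injective, then $d\in E(\U(A))$ if and only if $d\prec s(A)$ and $d$ has no zeros.
\item[(iii)] If $A$ has infinite rank and infinite dimensional kernel, then $d\in E(\U(A))$ if and only if either $d\prec_\infty s(A)$, or $d\prec s(A)$ and $d$ has infinitely many zeros.
\end{enumerate}
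\end{theorem}

Bownik and Jasper described $E(\V(A))$ for every compact self-adjoint $A$ \cite{BJ1} and went on to noncompact operators \cite{BJ2}. The case of a finite dimensional kernel, left open in \cite{LW}, is taken up in the recent preprints \cite{BJ3,Zhao}.

Beyond the self-adjoint case, Arveson \cite{Arv} found an integrality obstruction for certain normal operators with finite spectrum. Jasper, Loreaux and Weiss \cite{JLW} described the diagonals of the class of all unitaries, and M\"uller and Tomilov \cite{MT} gave a general sufficient condition of Blaschke type. Approximate theorems for normal operators and commuting tuples are in \cite{KS,MR}.

Stochastic matrices connect eigenvalues with diagonals throughout this literature. We shall use that connection in terms of measures.

\begin{definition}\label{def:blocks}
For finite signed measures with bounded support in $\mathbb C$, write $\nu\sim\pi$ if they have the same total mass and the same first moment. Equivalently, they give the same integral to every real affine function.

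Let $(\pi_G)$ be a sequence of nonzero, finitely supported measures with nonnegative integer masses. We call the indices $G$ \emph{blocks} and put $n_G=\pi_G(\mathbb C)$. The \emph{averaged sequence} of $(\pi_G)$ lists, block after block, the barycenter of $\pi_G$ repeated $n_G$ times. The set of positions occupied by the block $G$ is denoted by $I_G$.

A \emph{redistribution} of $(\pi_G)$ for $T$ is a family of positive measures $\nu_G$ with $\nu_G\sim\pi_G$ for all $G$ and $\sum_G\nu_G=\mu_T$.
\end{definition}

\begin{lemma}\label{lem:redis}
Let $T$ be compact and normal, with eigenvalue list $\lambda(T)$ including zeros. Let $d$ be the averaged sequence of $(\pi_G)$.
\begin{enumerate}
\item[(i)] If $d$ is the diagonal of $T$ in an orthonormal basis $(f_i)$, then the formula $\nu_G(\{\lambda\})=\sum_{i\in I_G}\|P_\lambda f_i\|^2$ defines a redistribution.
\item[(ii)] If there is a redistribution with integer masses, then $d\in E(\U(T))$.
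\item[(iii)] If there is a redistribution in which every $\nu_G(\{0\})$ is an integer, then $d=Q\lambda(T)$ for a doubly stochastic matrix $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the identities
\[
\sum_\lambda\|P_\lambda f_i\|^2=1,\qquad \sum_\lambda\lambda\|P_\lambda f_i\|^2=d_i,\qquad \sum_i\|P_\lambda f_i\|^2=\Tr P_\lambda .
\]
For (ii), split an eigenbasis into finite sets whose eigenvalues are counted by the measures $\nu_G$, and apply the $n_G\times n_G$ Fourier matrix to each set. All its entries have modulus $n_G^{-1/2}$, so every new diagonal entry is the barycenter of $\nu_G$.

For (iii), a row in $I_G$ and a column with eigenvalue $\lambda\ne0$ receive the entry $\nu_G(\{\lambda\})/(n_G\Tr P_\lambda)$. Partition the columns with eigenvalue $0$ so that $G$ receives $\nu_G(\{0\})$ of them. In those columns put $1/n_G$ in the rows of $I_G$ and $0$ elsewhere.
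\end{proof}

\paragraph{Main results.}
The first theorem is set in the situation of Theorem~\ref{thm:known}(iii), with one positive operator replaced by two commuting ones.

\begin{theorem}\label{thm:A}
There is a normal operator $T$ which belongs to every Schatten class, satisfies $\re T\ge0$ and $\im T\ge0$, and has infinite dimensional kernel, such that $E(\U(T))$ is a complete analytic subset of $\ell^1$ and of $c_0$. In particular, $E(\U(T))$ is not a Borel set.
\end{theorem}

The second shows that, once the trace class is left, no assumption on the kernel helps.

\begin{theorem}\label{thm:B}
There is an injective compact normal operator $T$ such that $E(\U(T\oplus0_\kappa))$ is a complete analytic subset of $c_0$ for every dimension $\kappa\in\{0,1,\dots,\infty\}$. The set $E(\V(T))$ is complete analytic as well.
\end{theorem}

Here is the precise sense in which these results exclude a Schur--Horn theorem. Inequalities between rearranged partial sums define Borel sets. So do conditions on lower limits, on the number of zeros, and on the convergence, value or integrality of a series. So does the condition that finitely many entries form a diagonal of a given matrix, exactly or approximately. The Borel sets are closed under negation and under quantification over countable sets. Hence no criterion assembled from such conditions describes the diagonals of the operators above, even a criterion written for that one operator.

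The proof starts from an operator $T_0$ and an averaged sequence $d$ of its eigenvalues, so that $d$ is a diagonal of $T_0$. We then add further eigenvalues, which in Theorem~\ref{thm:A} are infinitely many zeros. To make room for them the blocks must trade eigenvalues. A convex function restricts the possible trades, and orthogonality forces the amounts traded to be integers. These integers satisfy a chain of inequalities, read off from $d$, which encodes a tree. There is room for all the new eigenvalues exactly when the tree is ill-founded. Section~\ref{sec:suff} contains the construction and one implication, Section~\ref{sec:nec} the converse, and Section~\ref{sec:cons} some consequences.

Several ingredients have earlier sources. The use of complete analytic sets to show that a problem has no explicit solution is standard; see \cite{Kec}, and \cite{FRW} for a prominent example. Our integers are an elementary relative of those of Kadison \cite{Kad} and Arveson \cite{Arv}. The estimate which measures the available room adapts the necessity of approximate $p$-majorization \cite[Theorem 3.4]{LW} and, for negative eigenvalues, the excess inequalities of \cite{BJ1}. That integer inequalities in two variables can encode hard problems through congruences is familiar from Lagarias \cite{Lag}.

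\section{Integer chains (sufficiency)}\label{sec:suff}

We prove both theorems at once. Put $x_j=2^{-j}$ for $j\ge0$, and fix weights $\omega_j$ and additional eigenvalues $\zeta_n$ $(j,n\ge1)$ in one of two ways.
\begin{enumerate}
\item[(I)] $\omega_j=1$ and $\zeta_n=0$ for all $j,n$.
\item[(II)] $\omega_j=2^j$. The sequence $(\zeta_n)$ is formed by listing $-2^{-i}$ exactly $2^i$ times for $i=1,2,\dots$ in turn, and then inserting $\kappa$ zeros, where $0\le\kappa\le\infty$.
\end{enumerate}
In both settings,
\begin{equation}\label{eq:zeta}
x_j\le x_j-\zeta_n\le\omega_jx_j\quad\text{for all }j,n\ge1,\qquad \zeta_n\in x_j\mathbb Z\quad\text{for }n\le j .
\end{equation}

\begin{definition}\label{def:chain}
A \emph{chain} is a sequence of integer data $(p_j,q_j,l_j,r_j,\theta_j)_{j\ge1}$ with
\[
p_j>q_j\ge7,\qquad 0<r_j<p_j,\qquad 0\le l_j\le\theta_j\le l_j+r_j .
\]
A \emph{solution} is a real sequence $t_0=0,t_1,t_2,\dots$ such that
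\begin{equation}\label{eq:chain}
l_j\le\theta_j+z_j\le l_j+r_j\quad\text{for all }j\ge1,\qquad\text{where }z_j=q_jt_j+p_jt_{j-1}.
\end{equation}
Its \emph{slack} is the nonnegative sequence
\begin{equation}\label{eq:slack}
\gamma_j=\frac{(q_j-1)(\theta_j+z_j)}{(p_j+q_j)\,\omega_j}.
\end{equation}
\end{definition}

The zero sequence is always a solution, and every solution satisfies $|z_j|\le r_j$.

\begin{proposition}\label{prop:code}
There are integers $p_j,q_j,l_j,r_j$ and nondecreasing integers $\beta_j$, all of size $O(j^3\omega_j)$, and locally constant functions $\theta_j:\mathcal T\to\mathbb Z$, such that for every tree $S$ the data $(p_j,q_j,l_j,r_j,\theta_j(S))$ form a chain with the following properties.
\begin{enumerate}
\item[(i)] Every solution satisfies $|t_j|\le\beta_j$.
\item[(ii)] There is a real solution with $\gamma_j\to\infty$.
\item[(iii)] There is an integer solution with $\gamma_j\to\infty$ if and only if $S$ is ill-founded.
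\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Digit strings.} Let $D_n=n+5$ and $\Pi_n=D_1\cdots D_n$, with $\Pi_0=1$. A digit string of length $n$ is a sequence $(b_1,\dots,b_n)$ with $b_i\in\{0,\dots,D_i-1\}$. Put $b_0=0$. Call the string \emph{admissible} if the differences $b_i-b_{i-1}$ form a binary word
\[
0^{s_1}1\,0^{s_2}1\cdots0^{s_k}1\,0^{s}\qquad\text{with }k,s\ge0\text{ and }(s_1,\dots,s_k)\in S .
\]
Zero strings are admissible, and so are initial segments of admissible strings. The tree $S$ is ill-founded exactly when some infinite digit sequence has all its initial segments admissible and satisfies $b_n\to\infty$.

\emph{The fixed data.} Divide the indices $j\ge1$, which we call stages, into consecutive rounds, the $n$th of which has $\Pi_n$ stages. Attach to these stages the $\Pi_n$ digit strings of length $n$, with the zero string first. Put $\beta_0=0$. At the first stage $j$ of round $n$, a \emph{branching stage}, set
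\[
q_j=\omega_j(D_n+1)+1,\quad p_j=q_jD_n,\quad r_j=q_j(D_n-1),\quad l_j=\theta_j=0,\quad \beta_j=D_n(\beta_{j-1}+1).
\]
At every other stage, a \emph{pruning stage}, set
\[
q_j=2\beta_{j-1}+8,\quad p_j=q_j+1,\quad r_j=q_j-2,\quad l_j=3j\omega_j,\quad \beta_j=\beta_{j-1}+2 .
\]
By induction, $\beta_j\le3n\Pi_n$ throughout round $n$. A stage $j$ of that round satisfies $j\ge\max(n,\Pi_{n-1})$, so $\beta_j\le18j^3$. The other size estimates follow.

The next observations hold for any choice of integers $\theta_j\in[l_j,l_j+r_j]$ at the pruning stages. Induction with $|t_j|\le(p_j|t_{j-1}|+r_j)/q_j$ gives (i), also for solutions of finite length. At the branching stage of round $n$, condition \eqref{eq:chain} says that
\[
b_n:=t_j+D_nt_{j-1}\in[0,D_n-1],
\]
and \eqref{eq:slack} gives $\gamma_j=b_n$. At a pruning stage, $\gamma_j\ge3j(q_j-1)/(2q_j+1)\ge j$. Therefore
\begin{equation}\label{eq:digits}
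\gamma_j\to\infty\iff b_n\to\infty .
\end{equation}
To obtain (ii), take $z_j=r_j$ at branching stages and $z_j=0$ at pruning stages, and solve for $t_j$.

\emph{The choice of $\theta_j$.} A \emph{partial solution} is a finite integer sequence $t_0=0,t_1,\dots,t_j$ satisfying \eqref{eq:chain} up to stage $j$. Since $r_j<p_j$, its last term determines the preceding term, and hence the whole sequence.

At a branching stage, each partial solution has exactly one extension for each value of the new digit. At a pruning stage we have $\theta_j+z_j\equiv\theta_j+t_{j-1}\pmod{q_j}$, and the interval $[l_j,l_j+r_j]$ contains exactly one integer from each residue class except that of $l_j-1$. So a partial solution has no extension if
\begin{equation}\label{eq:kill}
\theta_j+t_{j-1}\equiv l_j-1\pmod{q_j},
\end{equation}
and it has exactly one otherwise. In particular, a partial solution of given length is determined by its digit string. If this string is not zero, then the last term is not zero, because the zero sequence is the only partial solution ending in $0$.

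We now define $\theta_j$ recursively. Let $j$ be a pruning stage. If the string attached to $j$ is inadmissible and is the digit string of a partial solution $t_0,\dots,t_{j-1}$, put $\tau=t_{j-1}$. Otherwise put $\tau=\beta_{j-1}+1$. In both cases $0<|\tau|<q_j$, so there is an integer $\theta_j\in[l_j,l_j+r_j]$ congruent to $l_j-1-\tau$ modulo $q_j$.

With this choice, and since $q_j>2\beta_{j-1}+1$, condition \eqref{eq:kill} means $t_{j-1}=\tau$. Thus stage $j$ eliminates its attached string if that string is inadmissible, and it eliminates nothing else. At the end of each round the surviving strings are precisely the admissible ones. Together with \eqref{eq:digits} this proves (iii). Finally, $\theta_j$ depends only on which members of a fixed finite set of sequences belong to $S$, so it is locally constant.
\end{proof}

\paragraph{The operator.}
Fix the data of Proposition~\ref{prop:code}. The eigenvalues will lie near the points $x_j+ix_j^2$ of a parabola. Put
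\[
g_j(x)=3x_jx-2x_j^2=x^2-(x-x_j)(x-x_{j-1}),\qquad \sigma_j=\frac{x_j}{p_j+q_j},\qquad \rho_j=\frac{x_j\sigma_j}{4}.
\]
At stage $j$ we use the real affine coordinates $(m,k)$ on $\mathbb C$ given by
\[
[m,k]_j=x+iy,\qquad x=x_j+m\sigma_j,\quad y=g_j(x)-k\rho_j .
\]
Note that $[0,0]_{j-1}=[p_j+q_j,0]_j$ for $j\ge2$. Define the positive integers
\[
C_j=2(\beta_j+r_j),\qquad L_j=q_j(\beta_j+r_j)+14j\omega_j(p_j+q_j).
\]
Each stage has eight points and three blocks $\bW_j,\bR_j,\bK_j$. The following table defines the points of stage $j$ and the masses that the measures $\pi_G$ give to them. The subscript $j$ is suppressed inside the table, and all masses not shown are zero.
\[
\begin{array}{l|ccc|cc}
\text{point}&\bW_j&\bR_j&\bK_j&\bR_{j+1}&\bK_{j+1}\\ \hline
v=[q,0]& &C&C& & \\
h=[0,q]& &C& &C& \\
h'=[0,2q]& &C& &C& \\
w=[q-2,1]&C&C& & & \\
w'=[q-3,2]&\theta-l&l+r-\theta& & & \\
a=[0,1-q]&L& &L& &L\\
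a'=[0,-q]& & &L& &L\\
c=[-1,-q]&(q-1)(l+r-\theta)& &(q-1)\theta& &
\end{array}
\]
The row sums do not involve $\theta_j$. So there is a diagonal operator $T_0$, independent of the tree, with $\mu_{T_0}=\sum_G\pi_G$. We set
\[
T=T_0\oplus\diag(\zeta_1,\zeta_2,\dots).
\]
Let $d(S)$ be the averaged sequence of $(\pi_G)$ for $\theta_j=\theta_j(S)$, with the blocks in the order $\bW_1,\bR_1,\bK_1,\bW_2,\dots$. In setting (II), neither $T_0$ nor $d(S)$ depends on $\kappa$.

\begin{lemma}\label{lem:size}
Every point $x+iy$ of stage $j$ satisfies
\begin{equation}\label{eq:size}
\tfrac{14}{15}x_j\le x<\tfrac32x_j,\qquad 0<y<3x_j^2 .
\end{equation}
The operator $T$ is compact and normal, and $S\mapsto d(S)$ is continuous from $\mathcal T$ to $c_0$. In setting (I), $T$ belongs to every Schatten class and this map is continuous into $\ell^1$.
\end{lemma}

\begin{proof}
The points of stage $j$ have $-1\le m\le q_j$ and $-q_j\le k\le2q_j$. Since $\sigma_j\le x_j/15$ and $q_j\sigma_j<x_j/2$, the bounds on $x$ hold. They give $\frac45x_j^2\le g_j(x)<\frac52x_j^2$, and the bounds on $y$ follow because $q_j\rho_j<x_j^2/8$.

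Each stage has finite total multiplicity, so $T$ is compact. In setting (I) this multiplicity is $O(j^6)$, which gives the Schatten class statement.

The part of $d(S)$ coming from the first $j$ stages is a locally constant function of $S$. The later blocks involve only points of stages $\ge j$. Their entries are therefore $O(x_j)$, and in setting (I) the sum of their moduli is $O(\sum_{i\ge j}i^6x_i)$, uniformly in $S$. This proves continuity.
\end{proof}

The trades between blocks are made with the signed measures
\[
\mathbf h_j=2\delta_{h_j}-\delta_{h_j'},\qquad
\mathbf w_j=2\delta_{w_j}-\delta_{w_j'},\qquad
\mathbf a_j=q_j\delta_{a_j}-(q_j-1)\delta_{c_j},
\]
and $\mathbf h_0=0$. From the table,
\begin{equation}\label{eq:equiv}
\mathbf h_j\sim\delta_{[0,0]_j},\qquad \mathbf w_j\sim\mathbf a_j\sim\delta_{[q_j-1,0]_j},\qquad \mathbf h_{j-1}\sim\delta_{[p_j+q_j,0]_j}\quad(j\ge2\text{ in the last relation}).
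\end{equation}
These three points and $v_j$ lie on the line $k=0$. Testing against the affine functions $1$ and $m-q_j$ shows that, for real $z,\alpha,t_j,t_{j-1}$ with $t_0=0$,
\begin{equation}\label{eq:lever}
z\mathbf w_j-t_j\mathbf h_j+t_{j-1}\mathbf h_{j-1}+\alpha\delta_{v_j}\sim0
\iff
\begin{cases}
z=q_jt_j+p_jt_{j-1},\\
\alpha=t_j-t_{j-1}-z .
\end{cases}
\end{equation}

\begin{theorem}\label{thm:suff}
Every solution of the chain of $S$ with $\gamma_j\to\infty$ yields a redistribution of $(\pi_G)$ for $T$ in which the masses at $0$ are integers. If the solution consists of integers, then all masses are integers, and so $d(S)\in E(\U(T))$.
\end{theorem}

\begin{proof}
Put $N_0=0$ and $N_j=\min\{j,\ \inf_{i\ge j}\lfloor\gamma_i\rfloor\}$. Then $N_j$ is nondecreasing, tends to infinity, and satisfies $N_j\le\gamma_j$. The block $\bK_j$ will receive the eigenvalues $\zeta_n$ with $N_{j-1}<n\le N_j$.

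We first express these eigenvalues through points of stage $j$. For all $m,k$,
\begin{equation}\label{eq:bary}
\delta_{[m,k]_j}\sim(k+q_j)\delta_{a_j}+(1+m-k-q_j)\delta_{a_j'}-m\,\delta_{c_j}.
\end{equation}
The coordinates of $\zeta_n$ are $m=(\zeta_n-x_j)/\sigma_j$ and $k=12m+4(p_j+q_j)$. By \eqref{eq:zeta} they are integers when $n\le j$, and $p_j+q_j\le-m\le\omega_j(p_j+q_j)$. Hence $|k|\le12|m|$, and the coefficients in \eqref{eq:bary} have modulus at most $14\omega_j(p_j+q_j)$.

Let $\Psi_0=0$, and let $\Psi_j$ be the signed measure on $\{a_j,a_j',c_j\}$ given by \eqref{eq:bary} for which
\begin{equation}\label{eq:Psi}
\Psi_j\sim t_j\mathbf h_j-\sum_{n\le N_j}\delta_{\zeta_n}.
\end{equation}
Its masses are integers if $t_j$ is an integer. Those at $a_j$ and $a_j'$ have modulus at most
\begin{equation}\label{eq:Psia}
q_j\beta_j+14j\omega_j(p_j+q_j)=L_j-q_jr_j ,
\end{equation}
while
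\begin{equation}\label{eq:Psic}
0\le-\Psi_j(\{c_j\})\le N_j\omega_j(p_j+q_j)\le(q_j-1)(\theta_j+z_j).
\end{equation}

With $\alpha_j=t_j-t_{j-1}-z_j$, define
\begin{align*}
\nu_{\bW_j}&=\pi_{\bW_j}+z_j(\mathbf a_j-\mathbf w_j),\\
\nu_{\bR_j}&=\pi_{\bR_j}+z_j\mathbf w_j-t_j\mathbf h_j+t_{j-1}\mathbf h_{j-1}+\alpha_j\delta_{v_j},\\
\nu_{\bK_j}&=\pi_{\bK_j}-z_j\mathbf a_j-\alpha_j\delta_{v_j}+\Psi_j-\Psi_{j-1}+\sum_{N_{j-1}<n\le N_j}\delta_{\zeta_n}.
\end{align*}
By \eqref{eq:equiv}, \eqref{eq:lever} and \eqref{eq:Psi}, we have $\nu_G\sim\pi_G$ for every block. Each eigenvalue of $T_0$ occurs in finitely many of these formulas, and the corrections there cancel. Since $N_j\to\infty$,
\[
\sum_G\nu_G=\mu_{T_0}+\sum_n\delta_{\zeta_n}=\mu_T .
\]

It remains to check positivity at the points of stage $j$.
\begin{itemize}
\item At $v_j,h_j,h_j',w_j$, each correction has modulus at most $2(\beta_j+r_j)=C_j$ and is added to a mass $C_j$.
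\item At $a_j,a_j'$, each correction has modulus at most $L_j$, by \eqref{eq:Psia}, and is added to a mass $L_j$.
\item At $w_j'$, the blocks $\bW_j$ and $\bR_j$ have masses $\theta_j+z_j-l_j$ and $l_j+r_j-\theta_j-z_j$. These are nonnegative by \eqref{eq:chain}.
\item At $c_j$, the blocks $\bW_j,\bK_j,\bK_{j+1}$ have masses
\[
(q_j-1)(l_j+r_j-\theta_j-z_j),\qquad (q_j-1)(\theta_j+z_j)+\Psi_j(\{c_j\}),\qquad -\Psi_j(\{c_j\}).
\]
These are nonnegative by \eqref{eq:chain} and \eqref{eq:Psic}.
\end{itemize}
Thus $(\nu_G)$ is a redistribution with integer masses at $0$. If every $t_j$ is an integer, then all masses are integers and Lemma~\ref{lem:redis}(ii) applies.
\end{proof}

\section{Forced supports and integrality (necessity)}\label{sec:nec}

An arbitrary orthonormal basis could in principle mix all the eigenvectors. We show that a basis with diagonal $d(S)$ cannot. The tool is the equality case of Jensen's inequality for the convex function
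\[
F(x+iy)=\max\{g(x)-y,\,0\},\qquad\text{where }g=\max\Big\{0,\ \sup_{j\ge1}g_j\Big\}.
\]
Each $g_j$ is a secant of the parabola. Hence, for $x\le1$, we have $g_j(x)=g(x)$ exactly when $x_j\le x\le x_{j-1}$, and $g(x)=0$ for $x\le0$. To the blocks we attach the following affine functions, written in the coordinates of stage $j$:
\[
\varphi_{\bW_j}=\tfrac12\rho_j(k-m+q_j-1),\qquad \varphi_{\bR_j}=\rho_jk=g_j(x)-y,\qquad \varphi_{\bK_j}=0 .
\]

\begin{lemma}\label{lem:contact}
We have $\int F\,d\mu_T=\int F\,d\mu_{T_0}<\infty$. Moreover, $\varphi_G\le F$ at every eigenvalue of $T$, and the set $\Lambda_G$ of eigenvalues at which equality holds is
\begin{align*}
\Lambda_{\bW_j}&=\{w_j,w_j',a_j,c_j\},\\
\Lambda_{\bR_j}&=\{v_j,w_j,w_j',h_j,h_j',h_{j-1},h_{j-1}'\}\qquad(\text{the last two omitted if }j=1),\\
\Lambda_{\bK_j}&=\{v_i,a_i,a_i',c_i:i\ge1\}\cup\{\zeta_n:n\ge1\}.
\end{align*}
In particular, $\pi_G$ is supported in $\Lambda_G$.
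\end{lemma}

\begin{proof}
In the coordinates of stage $j$,
\begin{equation}\label{eq:next}
g_{j+1}(x)-g_j(x)=-\tfrac32x_j(x-x_j)=-6\rho_jm .
\end{equation}
So $g(x)-y=\rho_jk$ at the points of stage $j$ other than $c_j$, while at $c_j$ it equals $\rho_j(6-q_j)<0$. This gives the following values at stage $j$.
\[
\begin{array}{l|cccccccc}
 &v&h&h'&w&w'&a&a'&c\\ \hline
F/\rho_j&0&q&2q&1&2&0&0&0\\[2pt]
\varphi_{\bW_j}/\rho_j&-\frac12&q-\frac12&\frac{3q-1}2&1&2&0&-\frac12&0
\end{array}
\]
Also $F(\zeta_n)=0$. This identifies $\Lambda_{\bK_j}$ and shows that the two integrals agree. They are at most $\sum_j x_j^2(6C_j+r_j)$, which is finite because $C_j$ and $r_j$ are $O(j^32^j)$.

For $\bR_j$ we have $g_j(x)-y\le g(x)-y\le F$. At an eigenvalue, equality holds throughout exactly when $x_j\le x\le x_{j-1}$ and $y\le g(x)$. By \eqref{eq:size}, this gives the stated set.

For $\bW_j$, the table handles the points of stage $j$. In general,
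\[
2\varphi_{\bW_j}-(g(x)-y)=\rho_j(q_j-1-m)-(g(x)-g_j(x)).
\]
Points of earlier stages have $x>\frac32x_j$, and hence $m>q_j$, so the right side is negative there. Points of later stages and the $\zeta_n$ have $x<\frac34x_j$, and hence $m<-q_j/2$. There \eqref{eq:next} bounds the right side by $\rho_j(q_j-1+5m)<0$. At all these eigenvalues, therefore, $\varphi_{\bW_j}<F/2\le F$.
\end{proof}

\begin{theorem}\label{thm:nec}
If $d(S)\in E(\U(T))$, then the chain of $S$ has an integer solution with $\gamma_j\to\infty$.
\end{theorem}

\begin{proof}
Let $(f_i)$ be an orthonormal basis in which $T$ has diagonal $d(S)$, and let $(\nu_G)$ be the redistribution of Lemma~\ref{lem:redis}(i).

\emph{Step 1: the supports.} Since $\nu_G\sim\pi_G$, we have $\int\varphi_G\,d\nu_G=\int\varphi_G\,d\pi_G=\int F\,d\pi_G$. By Lemma~\ref{lem:contact},
\[
\sum_G\int(F-\varphi_G)\,d\nu_G=\int F\,d\mu_T-\int F\,d\mu_{T_0}=0 .
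\]
All the integrands are nonnegative, so $\nu_G$ is supported in $\Lambda_G$. Equivalently,
\begin{equation}\label{eq:support}
P_\lambda f_i=0\qquad\text{for }i\in I_G\text{ and }\lambda\notin\Lambda_G .
\end{equation}

\emph{Step 2: the chain.} The four points of $\Lambda_{\bW_j}$ are not collinear. So the signed measures on them that are equivalent to $0$ form a one dimensional space, and there is a real number $z_j$ with
\begin{equation}\label{eq:nuW}
\nu_{\bW_j}-\pi_{\bW_j}=z_j(\mathbf a_j-\mathbf w_j).
\end{equation}
The mass of $\nu_{\bW_j}$ at $w_j'$ is $\theta_j+z_j-l_j$, and it lies between $0$ and $\mu_T(\{w_j'\})=r_j$. Hence
\[
l_j\le\theta_j+z_j\le l_j+r_j .
\]

By Step 1, the points $w_j,w_j'$ are used only by $\bW_j$ and $\bR_j$, and the points $h_j,h_j'$ only by $\bR_j$ and $\bR_{j+1}$. At each of these points the differences $\nu_G-\pi_G$ add up to zero. Consequently
\begin{equation}\label{eq:nuR}
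\nu_{\bR_j}-\pi_{\bR_j}=z_j\mathbf w_j+\eta_j-\eta_{j-1}+\alpha_j\delta_{v_j},
\end{equation}
where $\alpha_j$ is real, $\eta_j$ is a signed measure on $\{h_j,h_j'\}$, and $\eta_0=0$.

On $\Lambda_{\bR_j}$ the function $F$ agrees with an affine function, so its integral against \eqref{eq:nuR} vanishes. Since $F(v_j)=0$ and $\int F\,d\mathbf w_j=0$, it follows that
\[
\int F\,d\eta_j=\int F\,d\eta_{j-1}=\dots=\int F\,d\eta_0=0 .
\]
As $F(h_j')=2F(h_j)>0$, we get $\eta_j=-t_j\mathbf h_j$ for a real number $t_j$. With $t_0=0$, the equivalence \eqref{eq:lever} now gives $z_j=q_jt_j+p_jt_{j-1}$. So $(t_j)$ is a solution of the chain.

\emph{Step 3: integrality.} Let $P=P_{h_j}+P_{h_j'}$, a projection of finite rank, and let $P'$ be the projection onto the span of $\{f_i:i\in I_{\bR_j}\}$. Take $i\in I_{\bR_j}$ and $i'\notin I_{\bR_j}$.

If $i'\notin I_{\bR_{j+1}}$, then $Pf_{i'}=0$. If $i'\in I_{\bR_{j+1}}$, then \eqref{eq:support} and $\Lambda_{\bR_j}\cap\Lambda_{\bR_{j+1}}=\{h_j,h_j'\}$ give
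\[
\langle Pf_i,f_{i'}\rangle=\langle f_i,f_{i'}\rangle=0 .
\]
Thus $P$ commutes with $P'$, and $PP'$ is a projection. Its trace is
\begin{equation}\label{eq:integer}
\sum_{i\in I_{\bR_j}}\|Pf_i\|^2=\nu_{\bR_j}(\{h_j,h_j'\})=2C_j-t_j .
\end{equation}
Therefore $t_j$ is an integer.

\emph{Step 4: the slack.} Fix $j$. Let $\nu^{(j)}$ and $\pi^{(j)}$ be the sums of $\nu_G$ and of $\pi_G$ over the blocks of the first $j$ stages, and put $\psi(\lambda)=\re\lambda-x_j$.

The measure $\pi^{(j)}$ carries the full multiplicity of every eigenvalue at which $\psi>0$. Hence $\int\psi_+\,d\nu^{(j)}\le\int\psi_+\,d\pi^{(j)}$. Since $\nu^{(j)}\sim\pi^{(j)}$, the same inequality holds for $\psi_-$. The only point with $\psi<0$ charged by $\pi^{(j)}$ is $c_j$, so
\[
\int\psi_-\,d\nu^{(j)}\le\sigma_j(q_j-1)(l_j+r_j).
\]
By \eqref{eq:nuW}, the mass of $\nu_{\bW_j}$ at $c_j$ already contributes $\sigma_j(q_j-1)(l_j+r_j-\theta_j-z_j)$ to the left side. Subtracting this, we obtain
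\begin{equation}\label{eq:room}
\int_{(-\infty,0]}(x_j-\lambda)\,d\nu^{(j)}(\lambda)\le\sigma_j(q_j-1)(\theta_j+z_j)=x_j\omega_j\gamma_j .
\end{equation}

The measures $\nu^{(j)}$ increase to $\mu_T$. In setting (I), \eqref{eq:room} gives
\[
\gamma_j\ge\nu^{(j)}(\{0\})\longrightarrow\dim\ker T=\infty .
\]
In setting (II) we have $x_j\omega_j=1$, and it gives
\[
\gamma_j\ge\int_{(-\infty,0]}|\lambda|\,d\nu^{(j)}(\lambda)\longrightarrow\sum_n|\zeta_n|=\infty .\qedhere
\]
\end{proof}

Combining Proposition~\ref{prop:code}(iii) with Theorems~\ref{thm:suff} and~\ref{thm:nec} yields the reduction.

\begin{corollary}\label{cor:reduction}
In either setting, $d(S)\in E(\U(T))$ if and only if $S$ is ill-founded.
\end{corollary}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
The unitary group is Polish in the strong operator topology. By finite rank approximation, the map $U\mapsto UTU^*$ is continuous into the compact operators, and into the trace class when $T$ is trace class. So $E(\U(T))$ is analytic in $c_0$, and in setting (I) also in $\ell^1$. By Lemma~\ref{lem:size} and Corollary~\ref{cor:reduction}, the set of ill-founded trees is a continuous preimage of it. Theorem~\ref{thm:IF} shows that it is complete analytic.

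In setting (I) the kernel is infinite dimensional, and the other assertions of Theorem~\ref{thm:A} are contained in Lemma~\ref{lem:size}.

For Theorem~\ref{thm:B}, let $T$ be the operator of setting (II) with $\kappa=0$. It is injective, and the other values of $\kappa$ produce the operators $T\oplus0_\kappa$. The set $E(\V(T))$ is the countable union of the sets $E(\U(T\oplus0_\kappa))$, so it is analytic. Since $d(S)$ does not depend on $\kappa$, it belongs to this union exactly when $S$ is ill-founded.
\end{proof}

The construction leaves two natural classes undecided.

\begin{question}
Is $E(\U(T))$ Borel when $T$ is a trace class normal operator with finite dimensional kernel? Is it Borel when $T$ is unitary?
\end{question}

\section{$E(\U(T))$ and its approximations}\label{sec:cons}

For positive operators, Theorem~\ref{thm:known} passes from the partial isometry orbit to the unitary orbit by adding one asymptotic condition. We now examine how this breaks down. First, the hypothesis of positivity in part (iii) of that theorem cannot be relaxed by any angle.

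\begin{corollary}
Let $\Gamma$ be a closed sector with vertex $0$ and opening angle in $[0,\pi]$. The following are equivalent.
\begin{enumerate}
\item[(i)] $E(\U(N))$ is Borel for every compact normal $N$ with spectrum in $\Gamma$ and infinite dimensional kernel.
\item[(ii)] $\Gamma$ is a ray.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\Gamma$ is a ray, rotate it to $[0,\infty)$ and apply Theorem~\ref{thm:known}, noting that $\U(N)=\V(N)$ when $N$ has finite rank. Otherwise some invertible real linear map $\phi$ of $\mathbb C$ carries the first quadrant into $\Gamma$. Let $T$ be the operator of Theorem~\ref{thm:A}. Applying $\phi$ to each entry is a homeomorphism of $c_0$ which maps $E(\U(T))$ onto $E(\U(\phi(T)))$.
\end{proof}

Next, the complexity in Theorem~\ref{thm:A} is due entirely to the kernel. The following proposition, which applies to that operator by \eqref{eq:size}, uses a compactness argument of the kind found in \cite{AK}.

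\begin{proposition}
Let $T$ be a trace class normal operator whose nonzero eigenvalues have positive real part. Then $E(\V(T))$ is closed in $\ell^1$.
\end{proposition}

\begin{proof}
Let $T_1$ be the restriction of $T$ to $H_1=(\ker T)^\perp$. The members of $\V(T)$ are the operators $VT_1V^*$ with $V:H_1\to H$ an isometry. Suppose that $E(V_nT_1V_n^*)\to d$ in $\ell^1$. Then $\sum_i d_i=\Tr T_1$.

Passing to a subsequence, we may assume that $V_n$ converges weakly to a contraction $V$. Since $T_1$ is compact, $d_i=\langle T_1V^*e_i,V^*e_i\rangle$ for all $i$. With $A=\re T_1$ we obtain
\[
\Tr\big(A^{1/2}(I-V^*V)A^{1/2}\big)=\Tr A-\sum_i\re d_i=0 .
\]
As $A^{1/2}$ has dense range in $H_1$, the operator $V$ is an isometry.
\end{proof}

Nor can the obstruction be seen by approximation, or by majorization in the form of doubly stochastic matrices.

\begin{corollary}
Let $T=T_0\oplus0_\infty$ be the operator of Theorem~\ref{thm:A}. There is a compact set $X\subset\ell^1$ such that $X\cap E(\U(T))$ is complete analytic, although every $d\in X$ has the following three properties.
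\begin{enumerate}
\item[(i)] $d$ is a diagonal of $T_0$.
\item[(ii)] $d=Q\lambda(T)$ for a doubly stochastic matrix $Q$.
\item[(iii)] $d$ is an $\ell^1$-limit of diagonals of $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $X=\{d(S):S\in\mathcal T\}$ and use Corollary~\ref{cor:reduction}. Property (i) is Lemma~\ref{lem:redis}(ii), applied to $T_0$ with $\nu_G=\pi_G$. Property (ii) follows from Proposition~\ref{prop:code}(ii), Theorem~\ref{thm:suff} and Lemma~\ref{lem:redis}(iii). For (iii), let $S_n$ be $S$ with the branch $(n,0,0,\dots)$ adjoined. Then $S_n$ is ill-founded and $S_n\to S$, so $d(S_n)\to d(S)$.
\end{proof}

Sufficiency proofs in the self-adjoint theory usually build a basis from the proposed diagonal by an explicit procedure. For projections, a measurable version is given in \cite{BS}. No such procedure exists here.

\begin{corollary}
Let $T$ be the operator of Theorem~\ref{thm:A} or Theorem~\ref{thm:B}. There is no Borel map $d\mapsto U_d$ from $c_0$ to the unitary group such that $E(U_dTU_d^*)=d$ for every $d\in E(\U(T))$.
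\end{corollary}

\begin{proof}
Otherwise $E(\U(T))$ would equal the Borel set $\{d:E(U_dTU_d^*)=d\}$.
\end{proof}

Finally, operators with this behavior lie arbitrarily close to every compact normal operator.

\begin{corollary}
The compact normal operators $N$ for which $E(\U(N))$ is complete analytic are norm dense in the set of all compact normal operators.
\end{corollary}

\begin{proof}
Let $T$ be the operator of Theorem~\ref{thm:A}. Every compact normal operator is a norm limit of operators of the form $N=M\oplus\varepsilon T$, where $\varepsilon>0$ and $M$ is a finite normal matrix with eigenvalues satisfying $|\lambda_1|\ge\dots\ge|\lambda_n|>\varepsilon\|T\|$.

A unit vector $f$ with $\langle Nf,f\rangle=\lambda_1$ is an eigenvector for $\lambda_1$, because $|\lambda_1|=\|N\|$, and it reduces $N$. Removing it and repeating the argument shows that $(\lambda_1,\dots,\lambda_n,\varepsilon d_1,\varepsilon d_2,\dots)$ is a diagonal of $N$ if and only if $d$ is a diagonal of $T$. So $E(\U(T))$ is a continuous preimage of the analytic set $E(\U(N))$.
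\end{proof}

\end{document}
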